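\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\kk}{\mathbf k}
\newcommand{\yy}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\LCM}{\operatorname{lcm}}
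\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}{\mathbf 1}

\title[Cilleruelo's Conjecture over Function Fields]
{Cilleruelo's Conjecture for Least Common Multiples over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an irreducible polynomial of degree $d\ge2$ over $\Fq[T]$. We prove
that the least common multiple of the values $f(Q)$, with $Q$ monic of degree
$n$, has degree asymptotic to $(d-1)nq^n/|V_f|$, where $V_f$ is the group of
translations fixing $f$. This is the function field form of Cilleruelo's
conjecture, as formulated by Entin and Landsberg. The result holds over every
finite field and includes inseparable polynomials. It also yields a law of large
numbers for arguments selected at random with memory. The proof reduces the
large primes to the common zeros of two values of a Carlitz polynomial. These are
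bounded by a new subspace theorem in characteristic $p$, for a growing set of
places whose multiplicities are spread over many scales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f\in\mathbb Z[X]$ be irreducible of degree $d\ge2$. Cilleruelo \cite{Cil}
conjectured that
\begin{equation}\label{eq:cil}
   \log\LCM\bigl(f(1),\ldots,f(N)\bigr)\sim(d-1)N\log N,
\end{equation}
and proved this for $d=2$. A least common multiple (LCM) differs from the
corresponding product through the primes that divide several factors. For
nonzero integers $x_1,\ldots,x_N$,
\[
   \log\LCM(x_1,\ldots,x_N)=\sum_i\log|x_i|
   -\sum_p\Bigl(\sum_iv_p(x_i)-\max_iv_p(x_i)\Bigr)\log p .
\]
When $x_i=f(i)$, the first sum is asymptotic to $dN\log N$, and the primes up to
$N$ remove about $N\log N$ from it. Thus \eqref{eq:cil} says that larger primes
are seldom shared by two values.

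The theory of random LCMs grew out of this problem. Cilleruelo, Ru\'e,
\v{S}arka and Zumalac\'arregui \cite{CRSZ} asked whether polynomial values behave
like a random set of the same size. Their results show that a typical set of $N$
integers up to $N^d$ has the growth in \eqref{eq:cil}. Fluctuations under
independent selection were determined by Alsmeyer, Kabluchko and Marynych
\cite{AKM}, and Wang, Yang and Zhou \cite{WYZ} treated selection with memory. In
the sparse regime of \cite{WYZ}, common factors of pairs are controlled by
averaging over the selection. A fixed polynomial offers no such average. Lower
bounds of the right order were proved by Maynard and Rudnick \cite{MR} and by Sah
\cite{Sah}; see \cite{Entin,Technau} for special families and \cite{RZ,Viglino}
for averaged versions. The asymptotic \eqref{eq:cil} is not known for any
polynomial with $d\ge3$.

Building on work of Leumi \cite{Leumi}, Entin and Landsberg \cite{EL} formulated
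the conjecture over $\Fq[T]$. They proved the predicted upper bound and a lower
bound of the same order. They also obtained the full asymptotic for
\emph{special} polynomials, those for which $f(X)-f(Y)$ splits into linear
factors. In that case a shared prime divides a linear expression in the two
arguments, so it cannot be much larger than they are. For other polynomials, one
has to answer the following question: {\it how often can two roots of $f$ be
congruent to small polynomials modulo the same large prime?} We show that such
primes are negligible unless the two roots satisfy a linear relation. This proves
the conjecture of Entin and Landsberg in full, with no condition on $q$, on the
degree, or on separability.

Our starting point is the Carlitz polynomial $E_n$, whose zeros are the
polynomials of degree less than $n$. The shared primes are common zeros of
$E_{n+1}(\alpha)$ and $E_{n+1}(\alpha')$, where $\alpha,\alpha'$ are roots of
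$f$. The poles of these two functions lie at small primes. We show that, up to a
small error, their polar parts are polynomials in one auxiliary function, of a
shape that depends only on the Frobenius element. This lets us follow the
strategy by which Bugeaud, Corvaja and Zannier \cite{BCZ} bounded
$\gcd(a^n-1,b^n-1)$. Related bounds with moving targets and in positive
characteristic appear in \cite{GW,CZ}.

That strategy rests on the subspace theorem, whose usual form is false in
characteristic $p$ by Mahler's example \cite{Mahler}. Moreover, our set of places
grows with $n$. We prove a version that holds because the orders of the poles are
spread over about $n$ scales, each carrying a fraction $O(1/n)$ of the height. We
work with destabilizing subspaces, as do Faltings and W\"ustholz \cite{FW} and
Evertse and Ferretti \cite{EF}. Hasse derivatives are used to descend such a
subspace to a field of high Frobenius powers, in the spirit of \cite{SV,GV}. The
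new step is a comparison across scales, in which this descent removes the places
one degree at a time. Moving coefficients are then admitted by a device of
Steinmetz \cite{Steinmetz}; see also \cite{RV}. We apply the resulting theorem
twice, first to prove an algebraic independence statement and then to bound the
common zeros.

The results are stated in Section~\ref{sec:main}. We prove the subspace theorem
in Section~\ref{sec:subspace} and the bound for common zeros in
Section~\ref{sec:gcd}. Section~\ref{sec:lcm} returns to least common multiples,
and Section~\ref{sec:final} discusses what remains open. Standard facts on
places, derivatives and lattices are recorded in Appendix~\ref{app:aux}.

\section{Notation and main results}\label{sec:main}

Fix a prime $p$ and a power $q$ of $p$. We write $A=\Fq[T]$ and $K=\Fq(T)$. Let
$M_n$ be the set of monic polynomials of degree $n$ in $A$, and put
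\[
   H:=nq^n,\qquad T_i:=T^{q^i}.
\]
The letter $P$ stands for a monic irreducible element of $A$, with valuation
$v_P$. A place $w$ of a finite extension $F$ of $K$ is identified with its
valuation onto $\mathbb Z$, and $\deg w$ is the degree of its residue field over
$\Fq$. If $w$ lies above $P$, we call it finite and set $\delta(w):=\deg P$.
Otherwise we write $w\mid\infty$. The height of $x\in F$ is
\[
   h(x):=\sum_w(-w(x))_+\deg w,\qquad t_+:=\max(t,0).
\]
The letter $C$ denotes a constant that does not depend on $n$ and need not be the
same at each occurrence.

\subsection{Polynomial values}

Let $f\in A[X]$ be irreducible, of degree $d\ge2$ in $X$. Define
\[
   V_f:=\{B\in A:f(X+B)=f(X)\}.
\]
This is an additive group of order at most $d$, and it is trivial when $p\nmid d$.
For $\cA\subset M_n$, let
\[
   L_f(\cA):=\LCM\{f(Q):Q\in\cA\},
\]
with $L_f(\varnothing)=1$. Our main result is \cite[Conjecture~1.1]{EL}.

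\begin{theorem}\label{thm:main}
For every $q$ and every irreducible $f\in\Fq[T][X]$ of degree $d\ge2$ in $X$,
\begin{equation}\label{eq:main}
   \deg L_f(M_n)\sim\frac{d-1}{|V_f|}\,nq^n\qquad(n\to\infty).
\end{equation}
\end{theorem}

For example, $X^3+X+T$ over $\mathbb F_2$ is not special, and the theorem gives
$\deg L_f(M_n)\sim 2n2^n$. Entin and Landsberg proved that $L_f(M_n)$ and its
radical have asymptotically equal degrees \cite[Theorem~1.5]{EL}. Hence
\eqref{eq:main} also holds for the radical, which is the function field form of a
conjecture of Sah \cite{Sah}.

\subsection{Arbitrary and random selections}

The estimate behind Theorem~\ref{thm:main} is uniform in the set of arguments.
For $Q\in M_n$, put
\[
   W_n(Q):=\sum_{\deg P>n}v_P(f(Q))\deg P .
\]

\begin{theorem}\label{thm:subsets}
For $\cA\subset M_n$, let $\cA'\subset\cA$ contain one element from each class
modulo $V_f$ that meets $\cA$. Then, uniformly in $\cA$,
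\[
   \deg L_f(\cA)=\sum_{Q\in\cA'}W_n(Q)+o(nq^n).
\]
\end{theorem}

\begin{corollary}\label{cor:random}
Assume that $V_f=\{0\}$. Let $\cA_n$ be a random subset of $M_n$ that contains
each element with probability $\theta$, and suppose that
\begin{equation}\label{eq:cov}
   \sum_{Q,Q'\in M_n}\bigl|\Cov(\1_{\{Q\in\cA_n\}},\1_{\{Q'\in\cA_n\}})\bigr|
   =o(q^{2n}).
\end{equation}
Then $\deg L_f(\cA_n)/(nq^n)\to\theta(d-1)$ in probability.
\end{corollary}

Condition \eqref{eq:cov} holds for the copying process of \cite{WYZ}, for any
ordering of $M_n$ and any memory parameter in $[0,1)$. Indeed, its covariances
are nonnegative, and their sum is the variance of the retained count
\cite[Lemmas~3.2 and~3.3]{WYZ}.

\subsection{Common zeros of Carlitz polynomials}

For $0\le i\le n$, set $\Pi_i:=\prod_{0\le l\le n,\ l\ne i}(T_i-T_l)$. The
Carlitz polynomial \cite{Carlitz} is
\begin{equation}\label{eq:carlitz}
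   E_n(X):=\sum_{i=0}^n\frac{X^{q^i}}{\Pi_i}
   =\frac1{\Pi_n}\prod_{\substack{Q\in A\\ \deg Q<n}}(X-Q).
\end{equation}
To see the second equality, note that $E_n(Q)$ is the divided difference of the
polynomial $Q$ at $T_0,\ldots,T_n$, which vanishes when $\deg Q<n$.

\begin{theorem}\label{thm:gcd}
Let $F$ be a finite extension of $K$. Let $\alpha_1,\alpha_2\in F$, and assume
that $1,\alpha_1,\alpha_2$ are linearly independent over $K$. Then
\begin{equation}\label{eq:gcd}
   \sum_{\delta(w)>n}\min\bigl\{w(E_n(\alpha_1)),w(E_n(\alpha_2))\bigr\}\deg w
   =o(nq^n),
\end{equation}
where $w$ runs over the finite places of $F$.
\end{theorem}

For large $n$, all terms in \eqref{eq:gcd} are nonnegative. The trivial bound,
given by the height of $E_n(\alpha_1)$, is $O(nq^n)$.

\section{A subspace theorem in characteristic $p$}\label{sec:subspace}

Let $e$ be a power of $p$, possibly $1$, and put $\tau=T^{1/e}$. In this section
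and the next, $F$ is a finite Galois extension of $\Fq(\tau)$, with group $\Gamma$
of order $g$ and with constant field $\kk$. Every finite extension of $K$ lies in
such a field, namely in $F_s^{1/e}$ for a suitable $e$ and a finite Galois
extension $F_s/K$. We write $\partial_i$ for the $i$th Hasse derivative with
respect to $\tau$. When $N$ is a power of $p$, we write $F^{(N)}$ for the subfield
of $N$th powers.

Fix a finite set $S_0$ of places that contains the infinite places and those
ramified over $\Fq(\tau)$. Each $w\notin S_0$ has a Frobenius element
$\sigma_w\in\Gamma$ and the uniformizer $\pi_w:=\tau-\tau^{q^{\delta(w)}}$. Put
\[
   S_n:=\{w\notin S_0:\delta(w)\le n\},\qquad
   S_{n,\sigma}:=\{w\in S_n:\sigma_w=\sigma\},
\]
and, for $w\in S_n$,
\begin{equation}\label{eq:mu}
   \mu_w:=q^{n-\delta(w)},\qquad a_w:=\pi_w^{\mu_w}.
\end{equation}
By Proposition~\ref{app:places},
\begin{equation}\label{eq:mass}
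   \sum_{\delta(w)=\delta}\deg w\le gq^\delta,\qquad
   \sum_{w\in S_{n,\sigma}}\mu_w\deg w\sim H\quad(\sigma\in\Gamma).
\end{equation}

\subsection{Constant coefficients}

Let $a$ be an indeterminate, and fix $R\ge1$. For each $\sigma\in\Gamma$, fix
integers $c_{\sigma,1},\ldots,c_{\sigma,R}$ and linear forms
$\ell_{\sigma,1}(a;x),\ldots,\ell_{\sigma,R}(a;x)$ in $x=(x_1,\ldots,x_R)$. We
assume that the forms have coefficients in $\kk[a]$ and are linearly independent
at $a=0$. Let $c_{\infty,1},\ldots,c_{\infty,R}$ be integers, possibly depending
on $n$, of size $O(H)$. For nonzero $x\in F^R$, define
\[
   \nu_w(x):=\begin{cases}
   \min_i\{w(\ell_{\sigma,i}(a_w;x))-\mu_wc_{\sigma,i}\},&w\in S_{n,\sigma},\\
   \min_i\{w(x_i)+w(\tau)c_{\infty,i}\},&w\mid\infty,\\
   \min_iw(x_i),&\text{otherwise}.
   \end{cases}
\]

\begin{theorem}\label{thm:subspace}
As $n\to\infty$,
\begin{equation}\label{eq:subspace}
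   \sum_w\nu_w(x)\deg w\le
   -\frac1R\Bigl(H\sum_{\sigma,i}c_{\sigma,i}+g\sum_ic_{\infty,i}\Bigr)+o(H),
\end{equation}
uniformly over all $x\in F^R$ whose coordinates are linearly independent over
$\kk$.
\end{theorem}

The proof compares several notions of degree for subspaces of $F^R$. Besides the
places of $F$, we use \emph{formal places}. These are copies of $F((a))$ with the
valuation $\ord_a$, which is trivial on $F^\times$. A \emph{lattice system}
assigns a weight $m_v$ and a lattice $\Lambda_v\subset F_v^R$ to each member $v$
of a family of places, where $F_v$ is the corresponding complete field. The family
contains finitely many formal places, and either none of the places of $F$ or all
of them with weights $\deg w$. Thus the product formula holds on $F^\times$.

Let $U\subset F^R$ have basis $y_1,\ldots,y_r$. Its \emph{degree} is
\[
   \cD(U):=\sum_vm_v\,v\bigl(\det\nolimits_v(y_1,\ldots,y_r)\bigr),
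   \qquad \cD(0):=0,
\]
where $\det_v$ is taken with respect to a basis of $\Lambda_v\cap F_vU$. This does
not depend on the choice of the $y_j$. Put $\yy=y_1\wedge\cdots\wedge y_r$. If
$\Lambda_v$ is given by the conditions $v(\ell_i(x))\ge c_i$, then
\begin{equation}\label{eq:plucker}
   v\bigl(\det\nolimits_v(y_1,\ldots,y_r)\bigr)
   =\min_{|I|=r}\{v(\ell_I(\yy))-c_I\},
\end{equation}
where $\ell_I(\yy)=\det(\ell_i(y_j))_{i\in I,\,j\le r}$ and
$c_I=\sum_{i\in I}c_i$. We write $w(\yy)$ for the least valuation of a coordinate
of $\yy$, and $h(\yy):=-\sum_ww(\yy)\deg w$.

Let $\cD_n$ be the degree for the lattices $\{\nu_w\ge0\}$. The left side of
\eqref{eq:subspace} is $\cD_n(Fx)$. By \eqref{eq:mass}, the right side is
$\cD_n(F^R)/R+o(H)$.

For $0\le\delta<n$, define $\cD_\delta$ by changing the system at every
$w\in S_{n,\sigma}$ with $\delta(w)>\delta$, for every $\sigma$. We give $w$ the
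standard lattice $\cO_w^R$, and we add a formal place of weight $\mu_w\deg w$ with
lattice
\[
   \{x\in F((a))^R:\ord_a\ell_{\sigma,i}(a;x)\ge c_{\sigma,i}\text{ for all }i\}.
\]
Finally, $\cD_*$ uses formal places only: those of $\cD_0$, and one more of weight
$g$ with lattice $\{\ord_ax_i\ge c_{\infty,i}\text{ for all }i\}$. All these
degrees are integers and are at most $CH$.

\begin{lemma}\label{lem:compare}
Let $U\subset F^R$ be a subspace and $1\le\delta\le n$.
\begin{enumerate}[label=(\roman*)]
\item $0\le\cD_\delta(U)-\cD_{\delta-1}(U)\le Cq^n$.
\item If $U$ is defined over $F^{(N)}$ and $\cD_\delta(U)\ge-CH$, then
$\cD_\delta(U)-\cD_{\delta-1}(U)\le C'q^{n-\delta}H/N$.
\item $\cD_0(U)\le\cD_*(U)$. If $U$ is defined over $\kk$, then
$\cD_n(U)=\cD_*(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in S_{n,\sigma}$ have $\delta(w)=\delta$, and write
$\ell_{\sigma,I}(a;\yy)=\sum_ky_{I,k}a^k$. Each $y_{I,k}$ is a $\kk$-linear
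combination of the coordinates of $\yy$, so $w(y_{I,k})\ge w(\yy)$. Apart from the
factor $\deg w$, passing from $\cD_\delta$ to $\cD_{\delta-1}$ replaces
\[
   \min_I\Bigl\{w\Bigl(\sum_ky_{I,k}a_w^k\Bigr)-\mu_wc_{\sigma,I}\Bigr\}
   \quad\text{by}\quad
   w(\yy)+\mu_w\min_{y_{I,k}\ne0}\{k-c_{\sigma,I}\}.
\]
The first expression is at least the second. Both are $w(\yy)+O(\mu_w)$, since the
forms $\ell_{\sigma,i}(a_w;\cdot)$ have a unit determinant at $w$. Now
\eqref{eq:mass} gives (i).

The two expressions are equal if every nonzero $y_{I,k}$ has valuation exactly
$w(\yy)$. In the situation of (ii), take $\yy$ with coordinates in $F^{(N)}$. For
a nonzero $y_{I,k}$, the integers $w(y_{I,k})-w(\yy)$ are nonnegative multiples of
$N$, and
\[
   \sum_w\bigl(w(y_{I,k})-w(\yy)\bigr)\deg w=h(\yy).
\]
There are boundedly many coefficients $y_{I,k}$. Hence the places at which the two
expressions differ have total degree $O(h(\yy)/N)$. Since
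$\cD_\delta(U)\le-h(\yy)+O(H)$, we have $h(\yy)=O(H)$, and (ii) follows.

For (iii), let $\yy_I$ be any nonzero coordinate of $\yy$. We have
$\sum_{w\mid\infty}w(\tau)\deg w=-g$. By \eqref{eq:plucker} and the product
formula for $\yy_I$, the places of $F$ contribute at most $-gc_{\infty,I}$ to
$\cD_0(U)$. The minimum of these bounds is the contribution of the extra formal
place to $\cD_*(U)$. If $\yy$ has coordinates in $\kk$, then all nonzero $\yy_I$
and $y_{I,k}$ are units at every place, and the two degrees agree term by term.
\end{proof}

For $\delta\in\{0,\ldots,n,*\}$ and real $t$, put
\[
   \cD_\delta^t(U):=\cD_\delta(U)-t\dim U,\qquad
   \Phi_\delta(t):=\max_U\cD_\delta^t(U).
\]
The function $\Phi_\delta$ is convex and piecewise linear, with at most $R$
breakpoints. We say that $U$ has \emph{gap} $\Delta>0$ at $(\delta,t)$ if
$\cD_\delta^t(U')\le\cD_\delta^t(U)-\Delta$ for all $U'\ne U$.

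\begin{lemma}\label{lem:descent}
The following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi_\delta$ has no breakpoint in $(t-\Delta,t+\Delta)$, then a
maximizer of $\cD_\delta^t$ has gap $\Delta$.
\item There is a constant $C_0$ with the following property. If $0\le\delta\le n$
and $U$ has gap $C_0q^n$ at $(\delta,t)$, then $U$ is defined over $F^{(N)}$,
where $N=q^{n-\delta}$.
\item If $U$ has a positive gap at $(*,t)$, then $U$ is defined over $\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the maximizer $U$ also maximizes $\cD_\delta^{t\pm\Delta}$. Hence
\[
   \cD_\delta^t(U')\le\cD_\delta^t(U)-\Delta\,|\dim U'-\dim U|
\]
for every $U'$. If $U'\ne U$, apply this to $U\cap U'$ and $U+U'$. At least one of
them has dimension different from that of $U$, so \eqref{eq:supermodular} gives
the gap.

For (ii), we show by induction that $U$ is stable under $\partial_i$ for all
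$i<N$, where derivatives act on each coordinate. Assume stability under
$\partial_j$ for $j<i$. By the Leibniz rule,
\[
   \psi:U\to F^R/U,\qquad y\mapsto\partial_iy\bmod U,
\]
is $F$-linear. We estimate its effect on each lattice, using
Proposition~\ref{app:hasse}.

At a formal place, the linear extension of $\psi$ is induced by $\partial_i$ acting
on the coefficients of Laurent series. This action preserves the lattice, because
the forms have coefficients in $\kk[a]$. The standard lattice at an unramified
finite place is also preserved. If $w\in S_n$ and $\delta(w)\le\delta$, then
$a_w\in F^{(N)}$. Thus $\partial_i$ commutes with the forms
$\ell_{\sigma,j}(a_w;\cdot)$ and lowers $\nu_w$ by at most $i$. At the places of
$S_0$, it lowers $\nu_w$ by at most $Ci$. By \eqref{eq:mass}, the total weighted
loss is at most $CNq^\delta=Cq^n$.

Suppose that $\psi\ne0$. Let $U'$ be its kernel and $U''/U$ its image. Then
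$U'\ne U\ne U''$ and $\dim U'+\dim U''=2\dim U$. By \eqref{eq:slope},
\[
   2\cD_\delta^t(U)\le\cD_\delta^t(U')+\cD_\delta^t(U'')+RCq^n .
\]
This contradicts the gap if $C_0>RC$. Hence $\psi=0$, and the induction is
complete.

Now take the basis of $U$ in reduced echelon form. For $0<i<N$, the $i$th
derivative of a basis vector lies in $U$ and has zero pivot coordinates, so it
vanishes. The entries of the basis therefore lie in $F^{(N)}$.

In (iii) there are only formal places. The loss is zero for every $i$, and the same
argument shows that the entries are killed by all $\partial_i$ with $i>0$. They
therefore lie in $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Fix $0<\eta<1$, and put $t_0=\cD_n(F^R)/R$ and $I=[t_0,t_0+\eta H]$. The constants
below do not depend on $\eta$, and $n$ is large in terms of $\eta$. Let
$L=\lfloor c\eta^2n\rfloor$, where $c>0$ is so small that
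Lemma~\ref{lem:compare}(i) gives
\begin{equation}\label{eq:block}
   0\le\cD_\delta(U)-\cD_{\delta-L}(U)\le\tfrac12\eta^2H
   \qquad(L\le\delta\le n)
\end{equation}
for every $U$.

Let $L\le\delta\le n$ and $t\in I$. Suppose first that $\Phi_\delta$ has no
breakpoint within distance $\eta^2H$ of $t$. By Lemma~\ref{lem:descent}(i), the
maximizer $U$ of $\cD_\delta^t$ has gap $\eta^2H$. By \eqref{eq:block}, the same
subspace has gap $\eta^2H/2$ at $(\delta-L,t)$. Lemma~\ref{lem:descent}(ii) shows
that it is defined over $F^{(N)}$ with $N=q^{n-\delta+L}$. Also
$\cD_\delta(U)\ge t\dim U\ge-CH$, since $\cD_\delta^t(0)=0$.
Lemma~\ref{lem:compare}(ii) now gives
\[
   \Phi_\delta(t)-\Phi_{\delta-1}(t)
   \le\cD_\delta(U)-\cD_{\delta-1}(U)\le CHq^{-L}.
\]

For the other pairs $(\delta,t)$ we use the bound $Cq^n$ of
Lemma~\ref{lem:compare}(i). For each $\delta\ge L$, the remaining values of $t$
form a set of measure at most $2R\eta^2H$. Summing over $\delta$ and averaging over
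$I$, we obtain
\[
   \frac1{\eta H}\int_I\bigl(\Phi_n(t)-\Phi_0(t)\bigr)\,\mathrm dt
   \le C\bigl(nHq^{-L}+\eta nq^n+Lq^n\bigr)\le C\eta H .
\]
Since $\Phi_0\le\Phi_*$, there is a point $t\in I$, larger than $t_0$ and not a
breakpoint of $\Phi_*$, such that
\begin{equation}\label{eq:Phi}
   \Phi_n(t)\le\Phi_*(t)+C\eta H .
\end{equation}

Let $U$ maximize $\cD_*^t$. By Lemma~\ref{lem:descent}(i) and (iii), it is defined
over $\kk$. Hence $\cD_n^t(U)=\Phi_*(t)$ by Lemma~\ref{lem:compare}(iii). It is a
proper subspace, because $\cD_*^t(F^R)=R(t_0-t)<0$. The coordinates of $x$ are
linearly independent over $\kk$, so $x\notin U$. By \eqref{eq:supermodular},
\[
   \Phi_n(t)\ge\cD_n^t(U+Fx)\ge\Phi_*(t)+\cD_n(Fx)-t .
\]
Together with \eqref{eq:Phi}, this gives $\cD_n(Fx)\le t_0+C\eta H$. As $\eta$ is
arbitrary, the theorem follows.
\end{proof}

\subsection{Moving coefficients}\label{sec:moving}

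Fix a nonprincipal ultrafilter $\cU$ on the positive integers. From here to the
end of Section~\ref{sec:gcd}, limits and the notation $o(H)$ refer to $\cU$. Let
$\cF$ be the field of sequences $x=(x_n)$ in $F$, where two sequences are
identified if they agree on a set in $\cU$. We omit the index $n$, and we put
\[
   \cK:=\{x\in\cF:h(x)=o(H)\}.
\]
This is a subfield of $\cF$. It contains $F$, and it contains $x^{q^{n+j}}$ for
fixed $x\in F$ and $j\in\mathbb Z$. It is algebraically closed in $\cF$, because
the height of a root of a monic polynomial is at most the sum of the heights of the
coefficients.

Fix $J\ge1$. We apply Theorem~\ref{thm:subspace} with $n-J$ in place of $n$.
Accordingly, from now on
\[
   S=S_{n-J},\quad S_\sigma=S_{n-J,\sigma},\quad
   \mu_w=q^{n-J-\delta(w)},\quad a_w=\pi_w^{\mu_w},\quad H_J=q^{-J}H .
\]
Let $\cO_\sigma$ be the set of Laurent polynomials $y\in\cF[a^{\pm1}]$ such that
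\[
   \sum_{w\in S_\sigma}\bigl(-w(y(a_w))\bigr)_+\deg w=o(H).
\]
It is a $\cK[a]$-algebra.

Let $\cV$ be a $\cK$-vector space of dimension $R$. A \emph{full module} in
$\cV[a^{\pm1}]$ is a free $\cK[a]$-submodule $\cM$ of rank $R$. We define
$\chi(\cM)$ as minus the order at $a=0$ of the determinant of a basis of $\cM$,
written in a basis of $\cV$. The function $\chi$ is increasing under inclusion. For
a subspace $\cN\subset\cV$, it is the sum of its values on $\cM\cap\cN[a^{\pm1}]$
and on the image of $\cM$ in $(\cV/\cN)[a^{\pm1}]$.

\begin{proposition}\label{prop:moving}
Let $\cV\subset\cF$ have the $\cK$-basis $y_1,\ldots,y_R$, where $R\ge1$. Let
$c_1,\ldots,c_R$ be integers, and let $G=(G_n)$ be a sequence of effective divisors
supported on finite places outside $S$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item For every $i$,
\[
   \sum_{w\mid\infty}\bigl(-w(\tau)c_iH_J-w(y_i)\bigr)_+\deg w
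   +\sum_{w\nmid\infty,\ w\notin S}\bigl(G(w)-w(y_i)\bigr)_+\deg w=o(H).
\]
\item There is an integer $C_1$ such that $a^{C_1}y_i\in\cO_\sigma$ for all $i$ and
$\sigma$.
\item For each $\sigma$, $\cM_\sigma$ is a full module in $\cV[a^{\pm1}]$ contained
in $\cO_\sigma$.
\end{enumerate}
Then
\begin{equation}\label{eq:moving}
   \lim\frac{\deg G}{gH_J}
   +\frac1R\Bigl(\sum_ic_i+\frac1g\sum_\sigma\chi(\cM_\sigma)\Bigr)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
By the Smith normal form over $\cK[a]$, the module $\cM_\sigma$ has a basis
$a^{-c_{\sigma,i}}y_{\sigma,i}$, $1\le i\le R$, with
\[
   y_{\sigma,i}=\sum_jm_{\sigma,ij}(a)y_j,\qquad m_{\sigma,ij}\in\cK[a],\qquad
   \det\bigl(m_{\sigma,ij}(0)\bigr)\ne0 .
\]
In particular, $\sum_ic_{\sigma,i}=\chi(\cM_\sigma)$.

Let $\cL_s\subset\cK$ be the $\kk$-span of the products of at most $s$ coefficients
of the polynomials $m_{\sigma,ij}$. Put $l=\dim\cL_s$ and $l'=\dim\cL_{s+1}$. These
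dimensions grow at most polynomially in $s$, so $l/l'$ can be made arbitrarily
close to one. Choose a basis $b_1,\ldots,b_{l'}$ of $\cL_{s+1}$ whose first $l$
members span $\cL_s$, and let $x$ be the vector with the $Rl'$ coordinates
$b_ky_i$. These are linearly independent over $\kk$. As $\kk$ is finite, the
coordinates of $x_n$ are linearly independent over $\kk$ for all $n$ in a set
belonging to $\cU$.

For $k\le l$, the element $b_ky_{\sigma,i}$ is a linear form in $x$ with
coefficients in $\kk[a]$. We give this form the exponent $c_{\sigma,i}$. For each
$\sigma$, these $Rl$ forms are linearly independent at $a=0$. Complete them to a
basis at $a=0$ by adding $R(l'-l)$ coordinate forms, each with exponent $-C_1$. At
infinity, give the coordinate $b_ky_i$ the exponent $c_iH_J$.

Since $h(b_k)=o(H)$, the assumptions imply that
$\sum_w\nu_w(x)\deg w\ge\deg G-o(H)$. Theorem~\ref{thm:subspace} therefore gives
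\[
   \lim\frac{\deg G}{H_J}\le-\frac1{Rl'}
   \Bigl(l\sum_\sigma\chi(\cM_\sigma)-gC_1R(l'-l)+gl'\sum_ic_i\Bigr).
\]
Letting $l/l'\to1$ proves \eqref{eq:moving}.
\end{proof}

\section{Proof of the bound for common zeros}\label{sec:gcd}

Enlarging $F$ multiplies the sum in \eqref{eq:gcd} by the degree of the extension.
We may thus take $F$ as in Section~\ref{sec:subspace}, with the poles of $\alpha_1$
and $\alpha_2$ included in $S_0$. It suffices to prove \eqref{eq:gcd} along every
nonprincipal ultrafilter. We keep the notation of Section~\ref{sec:moving}, and we
set
\[
   u_i:=E_n(\alpha_i)\in\cF,\qquad u:=(u_1,u_2),\qquad
   \zeta_j:=1/\Pi_{n-j}\in\cF\quad(j\ge0).
\]

\subsection{Expansions at small primes}

Raising $\Pi_{n-j-s}$ to the power $q^s$ shifts all its indices by $s$. Hence
\begin{equation}\label{eq:zeta}
   \zeta_{j+s}^{q^s}=\zeta_j\prod_{l=0}^{s-1}
   \frac{T_{n-j}-T_l}{T_{n-j}-T_{n+1+l}} .
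\end{equation}
The product lies in $\cK^\times$. Put $z:=\zeta_J$. Then
\[
   \zeta_j=\kappa_jz^{q^{J-j}},\qquad \kappa_j\in\cK^\times\quad(0\le j\le J).
\]
The height of $z$ has order $H$, so $z$ is transcendental over $\cK$.

For $\sigma\in\Gamma$ and $0\le r<e$, define maps $\lambda_{\sigma,r}:F\to F$ by
\[
   \lambda_{\sigma,0}(x):=x-\sigma^{-1}x,\qquad
   \lambda_{\sigma,r}(x):=-\partial_r\sigma^{-1}x\quad(0<r<e).
\]
They are $K$-linear, since $K=\Fq(\tau^e)$. An element killed by all of them lies
in $\Fq(\tau)$ and is an $e$th power there. Consequently,
\begin{equation}\label{eq:kernel}
   \bigcap_{\sigma,r}\ker\lambda_{\sigma,r}=K .
\end{equation}
The polar parts of $u_1$ and $u_2$ are described by the polynomials
\begin{equation}\label{eq:phi}
   \varphi_{\sigma,i}:=\sum_{j=0}^{J-1}\sum_{r=0}^{e-1}
   \lambda_{\sigma,r}(\alpha_i)^{q^{n-j}}\kappa_j\,(a^rz)^{q^{J-j}}\in\cK[a,z].
\end{equation}

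\begin{lemma}\label{lem:local}
For fixed $J$, the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item The poles of $z$, $u_1$ and $u_2$ at finite places outside $S$ have total
degree $O(q^n)$.
\item If $w\mid\infty$, then $w(u_i)\ge-Cq^n$ and $w(z)\ge-w(\tau)eH_J-Cq^n$.
\item The elements $a^ez$ and $a^e(u_i-\varphi_{\sigma,i})$ belong to $\cO_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (ii) follows from \eqref{eq:carlitz}, since each $\Pi_l$ is a polynomial
and $\deg\Pi_{n-J}\ge(n-J)q^{n-J}$. At any fixed finite place,
\[
   0\le w(\Pi_l)\le C\sum_{k\le n}q^{\min(k,l)}\le Cq^n .
\]
A fixed finite set of finite places therefore contributes $O(q^n)$ in (i) and
(iii). So we may assume that $w\notin S_0$ and $\delta:=\delta(w)>J$. For $k\ne l$,
\begin{equation}\label{eq:nodes}
   w(T_k-T_l)=\begin{cases}eq^{\min(k,l)},&\delta\mid k-l,\\0,&\text{otherwise}.
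   \end{cases}
\end{equation}
If $\delta>n$, all $\Pi_l$ are units at $w$. If $n-J<\delta\le n$ and $n>2J$, then
$w(\Pi_l)\le eq^J$. By \eqref{eq:mass}, this proves (i).

Now let $w\in S_\sigma$, and let $\alpha$ be $\alpha_1$ or $\alpha_2$. Call an
element \emph{negligible} if its valuation is at least $-Cq^{n-2\delta}$. By
\eqref{eq:mass}, the sum of $q^{n-2\delta(w)}\deg w$ over $w\in S$ is $O(q^n)$, so
negligible terms do not affect (iii).

Split $\{0,\ldots,n\}$ into residue classes modulo $\delta$. Consider one class
$\mathcal C$, with largest element $m$. The sum $\sum_{l\in\mathcal C}1/\Pi_l$ is
the divided difference of $\prod_{l\notin\mathcal C}(X-T_l)^{-1}$ at the nodes
$T_l$, $l\in\mathcal C$. By \eqref{eq:nodes}, the polynomials
$\prod_{l\notin\mathcal C}(X-T_l)$ and $\prod_{l\in\mathcal C}(X-T_l)$ have a unit
resultant. The rational function thus agrees at the nodes with a polynomial over
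$\cO_w$, and its divided difference is integral.

If $m<\delta$, then $\mathcal C=\{m\}$ and $\alpha^{q^m}/\Pi_m$ is integral.
Otherwise, \eqref{eq:nodes} gives
\begin{equation}\label{eq:Pi}
   w(\Pi_m)=eq^{m-\delta}+O(q^{n-2\delta}),\qquad
   w(\Pi_{m-k\delta})\le e(k+1)q^{m-k\delta}=O(q^{n-2\delta})\quad(k\ge2).
\end{equation}
Subtracting the integral element $\alpha^{q^{m-\delta}}\sum_{l\in\mathcal C}1/\Pi_l$,
we find that
\begin{equation}\label{eq:class}
   \sum_{l\in\mathcal C}\frac{\alpha^{q^l}}{\Pi_l}
   =\frac{\alpha^{q^m}-\alpha^{q^{m-\delta}}}{\Pi_m}+\text{negligible}.
\end{equation}
If $m\le n-J$, then $a_w^e/\Pi_m$ is negligible by \eqref{eq:Pi}. This disposes of
those classes, and the case $m=n-J$ shows that $a^ez\in\cO_\sigma$.

The remaining classes have $m=n-j$ with $0\le j<J$. The completion of $F$ at $w$ is
a field of Laurent series in $\tau-c$, where $c^{q^\delta}=c$. The automorphism
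$\sigma$ raises the coefficients of these series to the power $q^\delta$. Hence,
for every $r$, the series $\partial_r\alpha$ evaluated at $\tau^{q^\delta}$ equals
$(\partial_r\sigma^{-1}\alpha)^{q^\delta}$. Taylor's formula at the point
$\tau^{q^\delta}$ gives
\[
   \alpha=\sum_{r\ge0}(\partial_r\sigma^{-1}\alpha)^{q^\delta}\pi_w^r ,
\]
with integral coefficients. Raising this to the power $q^{m-\delta}$, we obtain
\[
   \alpha^{q^{m-\delta}}
   =\sum_{r\ge0}(\partial_r\sigma^{-1}\alpha)^{q^{n-j}}a_w^{rq^{J-j}} .
\]
By \eqref{eq:Pi}, the terms with $r\ge e$ become negligible after division by
$\Pi_m$. Thus \eqref{eq:class} equals
\[
   \sum_{r=0}^{e-1}\lambda_{\sigma,r}(\alpha)^{q^{n-j}}a_w^{rq^{J-j}}\zeta_j
   +\text{negligible}.
\]
Summing over $j<J$ gives the value of \eqref{eq:phi} at $a=a_w$, which proves (iii).
\end{proof}

We now construct the spaces to which Proposition~\ref{prop:moving} will be applied.
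Let $X=(X_1,X_2)$ be indeterminates. Let $\cB$ be a finite set of exponents
$\beta=(\beta_1,\beta_2)$ whose monomials are closed under division, and put
$D=\max_{\beta\in\cB}|\beta|$. Give $z$ weight $1$ and each $X_i$ weight $q^J$. For
a large integer $m$, let $\cP\subset\cK[z,X]$ be spanned by the monomials
\begin{equation}\label{eq:index}
   z^kX^\beta,\qquad \beta\in\cB,\quad k+q^J|\beta|\le m .
\end{equation}
For each $\sigma$, we use the new variables
\[
   Z:=a^ez,\qquad Y_i:=a^e(X_i-\varphi_{\sigma,i}).
\]
The polynomials $\varphi_{\sigma,i}$ have degree at most $q^J$ in $z$. The
substitution $X\mapsto X-\varphi_\sigma$ is therefore a unipotent automorphism of
$\cP[a]$. It follows that
\[
   \cM_\sigma:=\cP[a^{\pm1}]\cap\cK[a,Z,Y]
\]
is a full module with basis $Z^kY^\beta$, indexed by \eqref{eq:index}, and that
\begin{equation}\label{eq:chi}
   \chi(\cM_\sigma)=-e\sum_{k,\beta}(k+|\beta|).
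\end{equation}

By Lemma~\ref{lem:local}(iii), evaluation at $X=u$ maps $\cK[a,Z,Y]$ into
$\cO_\sigma$. We also have
\begin{equation}\label{eq:phi-size}
   a^{eq^J}\varphi_{\sigma,i}\in\cK[a,Z].
\end{equation}
Hence the elements $z^ku^\beta$ satisfy condition (b) of
Proposition~\ref{prop:moving}. By Lemma~\ref{lem:local}(i) and (ii), they satisfy
condition (a) with $G=0$ and with the exponent $ek$.

\subsection{Algebraic independence}

By \eqref{eq:zeta}, the fields $\cK(\zeta_J)$ increase with $J$. Let $\cK_\infty$
be their union.

\begin{proposition}\label{prop:independent}
The elements $u_1$ and $u_2$ are algebraically independent over $\cK_\infty$.
\end{proposition}

\begin{proof}
Suppose not. Order the monomials in $X$ first by degree and then lexicographically.
Choose a nonzero $\Psi\in\cK_\infty[X]$ with $\Psi(u)=0$ whose leading monomial is
as small as possible. We may assume that $\Psi\in\cK[\zeta_{J_0}][X]$ for some
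$J_0\ge1$, with coprime coefficients. For every $J\ge J_0$, it is then an element of
$\cK[z][X]$ with coprime coefficients. Let $\cB$ consist of the exponents of all
monomials up to the leading monomial of $\Psi$. This set does not depend on $J$.

For each $\sigma$, let $\Delta_\sigma$ be the least integer such that
\[
   a^{\Delta_\sigma}\Psi\in\cK[a,Z,Y].
\]
The change of variables from $X$ to $Y$ multiplies the leading coefficient of $\Psi$
by $a^{-eD}$, and $z=a^{-e}Z$. Hence $\Delta_\sigma\ge0$.

\smallskip\noindent\emph{Step 1: the integers $\Delta_\sigma$ are bounded
independently of $J$.} Fix $J\ge J_0$, let $\rho$ be the weighted degree of $\Psi$,
and take $m\ge\rho$. By minimality and coprimality, the kernel $\cN$ of the
evaluation map $\cP\to\cF$ has the basis $z^k\Psi$, $0\le k\le m-\rho$. The
polynomial $a^{\Delta_\sigma}\Psi$ is not divisible by $a$ in $\cK[a,Z,Y]$. By
Gauss's lemma, $\cM_\sigma\cap\cN[a^{\pm1}]$ has the basis
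$Z^ka^{\Delta_\sigma}\Psi$, $0\le k\le m-\rho$. The image $\overline{\cM}_\sigma$ of
$\cM_\sigma$ in $(\cP/\cN)[a^{\pm1}]$ therefore satisfies
\[
   \chi(\overline{\cM}_\sigma)=-e\sum_{k,\beta}(k+|\beta|)
   +e\sum_{k=0}^{m-\rho}k+(m-\rho+1)\Delta_\sigma .
\]

Since $z\nmid\Psi$, some monomial $X^{\beta_*}$ occurs in $\Psi$ modulo $z$. Delete
the monomials $z^kX^{\beta_*}$, $0\le k\le m-\rho$, from \eqref{eq:index}. The
remaining ones form a basis of $\cP/\cN$, because the matrix of the coefficients of
the deleted monomials in the polynomials $z^k\Psi$ is triangular with nonzero
diagonal. The exponents at infinity of this basis add up to
$e\sum_{k,\beta}k-e\sum_{k=0}^{m-\rho}k$. Proposition~\ref{prop:moving}, applied to
$\cP/\cN\subset\cF$ with $G=0$, gives
\[
   \frac{m-\rho+1}{g}\sum_\sigma\Delta_\sigma
   \le e\sum_{k,\beta}|\beta|\le e(m+1)|\cB|D .
\]
Letting $m\to\infty$, we conclude that
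\begin{equation}\label{eq:Delta}
   \Delta_\sigma\le C_2:=ge|\cB|D\qquad(\sigma\in\Gamma,\ J\ge J_0).
\end{equation}

\smallskip\noindent\emph{Step 2: the relation is additive.} Define $\Psi_\beta$ by
$\Psi(X+X')=\sum_\beta\Psi_\beta(X)X'^\beta$. Translating $X$ by $X'$ translates
$Y$ by $a^eX'$. Hence $a^{C_2}\Psi_\beta\in\cK[a,Z,Y]$, and so
$a^{C_2}\Psi_\beta(u)\in\cO_\sigma$ for every $\sigma$. By \eqref{eq:mass} and
Lemma~\ref{lem:local},
\[
   h(\Psi_\beta(u))\le gC_2q^{-J}H+o(H).
\]
The element $\Psi_\beta(u)$ does not depend on $J$, so it lies in $\cK$.

For $\beta\ne0$, the polynomial $\Psi_\beta-\Psi_\beta(u)$ vanishes at $u$ and
involves only monomials smaller than the leading monomial of $\Psi$. It is therefore
zero. Thus $\Psi(X+X')-\Psi(X)$ is a polynomial $\Theta(X')\in\cK[X']$ that does not
depend on $X$. It follows that
\[
   \Psi=\Theta+\Psi(0),\qquad \Psi(0)\in\cK[\zeta_{J_0}],
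\]
where $\Theta$ is nonzero and additive. In other words, $\Theta$ is a $\cK$-linear
combination of the monomials $X_i^{p^k}$.

\smallskip\noindent\emph{Step 3: an additive relation gives a linear relation.}
Choose a power $b$ of $p$, with $1\le b<q$, such that some $X_i^{bq^s}$ occurs in
$\Theta$. Let $\gamma_{i,s}$, for $i=1,2$ and $0\le s\le s_0$, be the coefficients
of all monomials of this form.

Fix $j>J_0$, and take $J>j+s_0$ so large that $k:=bq^{J-j}>C_2$. Setting $Y=0$ in
$a^{C_2}\Psi$ gives
\[
   a^{C_2}\bigl(\Theta(\varphi_{\sigma,1},\varphi_{\sigma,2})+\Psi(0)\bigr)
   \in\cK[a,Z].
\]
For $r<e$, the monomial $a^{C_2}(a^rz)^k=a^{C_2-(e-r)k}Z^k$ is not in $\cK[a,Z]$.
The coefficient of $(a^rz)^k$ in the bracket must therefore vanish. The term
$\Psi(0)$ does not contribute to it, since $\Psi(0)$ is a polynomial in
$z^{q^{J-J_0}}$ and $0<k<q^{J-J_0}$. From \eqref{eq:phi}, we obtain
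\[
   \sum_{i,s}\gamma_{i,s}
   \Bigl(\lambda_{\sigma,r}(\alpha_i)^{q^{n-j}}\kappa_{j+s}^{q^s}\Bigr)^b=0 .
\]
The ratio $\kappa_{j+s}^{q^s}/\kappa_j=\zeta_{j+s}^{q^s}/\zeta_j$ is given by
\eqref{eq:zeta}. Clear its denominators, and take $b$th roots in an algebraic closure
of $\cF$. The result is
\begin{equation}\label{eq:twisted}
   \sum_{i=1}^2B_i(T_{n-j})\,\lambda_{\sigma,r}(\alpha_i)^{q^{n-j}}=0
   \qquad\text{for all }j>J_0,\ \sigma\in\Gamma,\ 0\le r<e,
\end{equation}
where
\[
   B_i(t):=\sum_{s=0}^{s_0}\gamma_{i,s}^{1/b}
   \prod_{0\le l<s}(t-T_l)\prod_{s\le l<s_0}(t-T_{n+1+l}).
\]
The $s$th product vanishes at $T_0,\ldots,T_{s-1}$ but not at $T_s$. These products
are thus linearly independent, and $B_1,B_2$ are not both zero.

Write $B_i(t)=\sum_\nu\omega_\nu Q_{i,\nu}(t)$, where the finitely many elements
$\omega_\nu$ are linearly independent over $\Fq$ and $Q_{i,\nu}\in\Fq[t]$. Put
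\[
   \xi_\nu:=Q_{1,\nu}(T)\alpha_1+Q_{2,\nu}(T)\alpha_2\in F .
\]
We have $Q_{i,\nu}(T_{n-j})=Q_{i,\nu}(T)^{q^{n-j}}$, and $\lambda_{\sigma,r}$ is
$K$-linear. Raising \eqref{eq:twisted} to the power $q^j$ therefore gives
\[
   \sum_\nu\omega_\nu^{q^j}\lambda_{\sigma,r}(\xi_\nu)^{q^n}=0\qquad(j>J_0).
\]
The Moore matrix $(\omega_\nu^{q^j})$, taken over the appropriate number of
consecutive values of $j$, is invertible \cite[Section~1.3]{Goss}. Hence
$\lambda_{\sigma,r}(\xi_\nu)=0$ for all $\nu$, $\sigma$ and $r$. By
\eqref{eq:kernel}, every $\xi_\nu$ lies in $K$. Since the polynomials $Q_{i,\nu}$
are not all zero, this contradicts the linear independence of
$1,\alpha_1,\alpha_2$.
\end{proof}

\subsection{The divisor of common zeros}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Let
\[
   G:=\sum_{\delta(w)>n}\min\{w(u_1),w(u_2)\}\,w .
\]
This divisor is effective for large $n$, and its degree is the sum in
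\eqref{eq:gcd}. Fix $D,J\ge1$, and take $\cB=\{\beta:|\beta|\le D\}$. Let
$\cP'\subset\cP$ be spanned by the monomials \eqref{eq:index} with $\beta\ne0$. By
Proposition~\ref{prop:independent}, evaluation at $u$ embeds $\cP'$ in $\cF$. At a
place with $\delta(w)>n$, the element $z$ is a unit and $w(z^ku^\beta)\ge G(w)$
whenever $\beta\ne0$. Thus condition (a) of Proposition~\ref{prop:moving} holds for
this divisor.

Put $\cM'_\sigma=\cM_\sigma\cap\cP'[a^{\pm1}]$. This is the kernel of the map on
$\cM_\sigma$ that sets $X=0$. By \eqref{eq:phi-size}, the image of that map is
contained in
\[
   a^{-eq^JD}\bigoplus_{k=0}^m\cK[a]Z^k .
\]
The value of $\chi$ on the image is therefore at most $(m+1)eq^JD-e\sum_{k=0}^mk$.
Subtracting this from \eqref{eq:chi}, we obtain
\[
   \chi(\cM'_\sigma)\ge-e\sum_{k,\ \beta\ne0}(k+|\beta|)-(m+1)eq^JD .
\]
The exponents at infinity add up to $e\sum_{k,\ \beta\ne0}k$. Hence
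Proposition~\ref{prop:moving} gives
\[
   \lim\frac{\deg G}{gH_J}\le eD+\frac{(m+1)eq^JD}{\dim\cP'} .
\]
As $m\to\infty$, we have $\dim\cP'\sim mD(D+3)/2$. Since $H_J=q^{-J}H$, it follows
that
\[
   \lim\frac{\deg G}{H}\le ge\Bigl(Dq^{-J}+\frac2{D+3}\Bigr).
\]
The left side depends on neither $J$ nor $D$. Letting first $J\to\infty$ and then
$D\to\infty$ shows that it is zero.
\end{proof}

\section{Proofs for least common multiples}\label{sec:lcm}

Let $F$ now be a splitting field of $f$ over $K$, and let $f_d$ be the leading
coefficient of $f$. We take $n$ large. At every place with $\delta(w)>n$, the element
$f_d$ is then a unit, the roots of $f$ are integral, and distinct roots are
incongruent. We first show that linearly related roots produce only the coincidences
caused by $V_f$.

\begin{lemma}\label{lem:linear}
There is an integer $c>\deg f_d$ with the following property for large $n$. Let
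$\alpha,\alpha'$ be roots of $f$ such that $1,\alpha,\alpha'$ are linearly dependent
over $K$. Let $Q,Q'\in M_n$ be congruent to $\alpha,\alpha'$, respectively, at a
place $w$ with $\delta(w)>n+c$. Then $Q'-Q\in V_f$.
\end{lemma}

\begin{proof}
If $\alpha=\alpha'$, then $Q=Q'$. Otherwise, since the roots are not in $K$, we have
$\alpha'=b\alpha+b'$ with $b\in K^\times$ and $b'\in K$. The prime below $w$ divides
the numerator of $Q'-bQ-b'$, which has degree $n+O(1)$ at most. For a suitable $c$,
this forces $Q'=bQ+b'$.

The polynomial $f(bX+b')$ has degree $d$ and vanishes at $\alpha$, so it equals
$b^df(X)$. The map $X\mapsto bX+b'$ thus permutes the roots of $f$. There are at
least two distinct roots, so this affine map has finite order, and $b\in\Fq^\times$.
Comparing leading coefficients in $Q'=bQ+b'$ gives $b=1$ when $n$ is large. Hence
$Q'-Q=b'$ and $f(X+b')=f(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
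We have $L_f(\cA)=L_f(\cA')$. There are $O(q^n/n)$ primes of degree at most $n+c$,
and every prime power that divides a value $f(Q)$ has degree $O(n)$. These primes
therefore contribute $O(q^n)$ to $\deg L_f(\cA)$. A prime of degree larger than $n$
divides $f(Q)$ for at most $d$ elements $Q\in M_n$. Consequently,
\begin{equation}\label{eq:medium}
   \sum_{n<\deg P\le n+c}\ \sum_{Q\in M_n}v_P(f(Q))\deg P=O(q^n).
\end{equation}

Now let $\deg P>n+c$, and choose a place $w$ above $P$. If $P\mid f(Q)$, then $Q$ is
congruent at $w$ to exactly one root $\alpha$. By \eqref{eq:carlitz},
\[
   v_P(f(Q))\le w(f(Q))\le d\,w(Q-\alpha)\le d\,w(E_{n+1}(\alpha)).
\]
Each root is congruent to at most one element of $M_n$. By Lemma~\ref{lem:linear},
two distinct elements of $\cA'$ can only correspond to roots $\alpha,\alpha'$ for
which $1,\alpha,\alpha'$ are linearly independent. Compare each $Q\in\cA'$ with an
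element at which $v_P(f(Q))$ is largest. This gives
\[
   0\le\sum_{Q\in\cA'}v_P(f(Q))-\max_{Q\in\cA'}v_P(f(Q))
   \le d\sum_{\alpha,\alpha'}\min\{w(E_{n+1}(\alpha)),w(E_{n+1}(\alpha'))\},
\]
where the last sum runs over those independent pairs. Multiply by
$\deg P\le\deg w$, and sum over $P$. The right side does not depend on $\cA$, and its
sum is $o(nq^n)$ by Theorem~\ref{thm:gcd}.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:random}]
For every irreducible $f$, separable or not, it is shown in \cite[Section~3]{EL} that
\[
   \sum_{\deg P\le n+\deg f_d}\ \sum_{Q\in M_n}v_P(f(Q))\deg P=nq^n+O(q^n).
\]
Since $\deg f(Q)=dn+\deg f_d$ for large $n$, this and \eqref{eq:medium} give
\begin{equation}\label{eq:W}
   \sum_{Q\in M_n}W_n(Q)=(d-1)nq^n+O(q^n).
\end{equation}
For large $n$, the set $M_n$ is a union of classes modulo $V_f$, and $W_n$ is constant
on each class. Theorem~\ref{thm:subsets} with $\cA=M_n$ now gives \eqref{eq:main}.

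In Corollary~\ref{cor:random}, we have $\cA_n'=\cA_n$. By \eqref{eq:W}, the sum
$\sum_{Q\in\cA_n}W_n(Q)$ has mean $\theta(d-1)nq^n+O(q^n)$. Since $W_n(Q)=O(n)$, its
variance is $o(n^2q^{2n})$ by \eqref{eq:cov}. The corollary follows from Chebyshev's
inequality and Theorem~\ref{thm:subsets}.
\end{proof}

\section{Concluding remarks}\label{sec:final}

Our argument does not prove the original conjecture \eqref{eq:cil} over $\mathbb Z$.
The reduction in Section~\ref{sec:lcm} carries over, with binomial coefficients in
place of Carlitz polynomials. The proof of Theorem~\ref{thm:subspace}, however,
differentiates along the base curve, and we know no substitute for this over a number
field.

Theorem~\ref{thm:main} also comes without an explicit error term, because
Section~\ref{sec:gcd} works along an ultrafilter. In view of the second-order term
found for integer quadratics in \cite{Cil}, one may expect the error to be $O(q^n)$.
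A strong enough bound in Theorem~\ref{thm:gcd} would also make it possible to study
the fluctuations in Corollary~\ref{cor:random}, and to look there for the phase
transition of \cite{WYZ}.

\appendix

\section{Places, Hasse derivatives, and degrees}\label{app:aux}

The notation in this appendix is that of Section~\ref{sec:subspace}.

\begin{proposition}[Distribution of places]\label{app:places}
The estimates \eqref{eq:mass} hold.
\end{proposition}

\begin{proof}
The places above a prime of $\Fq[\tau]$ of degree $\delta$ have total degree at most
$g\delta$, with equality in the unramified case. There are at most $q^\delta/\delta$
such primes, which gives the first estimate.

Put $r=[\kk:\Fq]$, and let $\mathcal C$ be the conjugacy class of $\sigma$. By the
Chebotarev density theorem \cite[Proposition~7.4.8]{FJ}, the number of unramified
primes of degree $\delta$ with Frobenius class $\mathcal C$ is
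$r|\mathcal C|q^\delta/(g\delta)+O(q^{\delta/2})$ if $\sigma$ acts on $\kk$ as the
$q^\delta$th power, and is zero otherwise. The first case occurs for one residue class
of $\delta$ modulo $r$. Above each such prime, a fraction $1/|\mathcal C|$ of the
places have Frobenius element $\sigma$. Summing over $\delta\le n$ gives the second
estimate.
\end{proof}

The Hasse derivatives are defined by the homomorphism
$x\mapsto\sum_i\partial_i(x)\varepsilon^i$ from $F$ to $F[[\varepsilon]]$ that fixes
$\kk$, reduces to the identity at $\varepsilon=0$, and sends $\tau$ to
$\tau+\varepsilon$. They commute with $\Gamma$.

\begin{proposition}[Hasse derivatives]\label{app:hasse}
Let $N$ be a power of $p$.
\begin{enumerate}[label=(\roman*)]
\item The maps $\partial_i$ with $i<N$ are linear over $F^{(N)}$. The common kernel of
$\partial_1,\ldots,\partial_{N-1}$ is $F^{(N)}$, and that of all $\partial_i$ with
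$i>0$ is $\kk$.
\item At a finite place $w$ unramified over $\Fq(\tau)$, the map $\partial_i$ preserves
$\cO_w$, and $w(\partial_ix)\ge w(x)-i$.
\item At each of the remaining places, $w(\partial_ix)\ge w(x)-Ci$, with $C$
independent of $i$ and $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from the basis $1,\tau,\ldots,\tau^{N-1}$ of $F$ over $F^{(N)}$;
see \cite{GV}. In (ii), the completion consists of Laurent series in $\tau-c$ for a
constant $c$, and $\partial_i$ acts termwise.

For (iii), let $\pi\in F$ be a uniformizer at $w$. It is separable over $\Fq(\tau)$.
By Hensel's lemma, the series $\pi(\varepsilon)=\sum_i\partial_i(\pi)\varepsilon^i$
has a positive radius of convergence at $w$, so $w(\partial_i\pi)\ge1-Ci$. By the chain
rule, $\partial_ix$ is a linear combination of the Hasse derivatives of $x$ with
respect to $\pi$. The coefficient of the $j$th derivative is the coefficient of
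$\varepsilon^i$ in $(\pi(\varepsilon)-\pi)^j$, which has valuation at least $j-Ci$.
The $j$th derivative itself has valuation at least $w(x)-j$.
\end{proof}

\begin{proposition}[Degree inequalities]\label{app:degree}
Let $\cD$ be the degree of a lattice system on $F^R$. For all subspaces $U$ and $U'$,
\begin{equation}\label{eq:supermodular}
   \cD(U)+\cD(U')\le\cD(U\cap U')+\cD(U+U').
\end{equation}
Next, let $\psi:U\to F^R/U$ be linear, with kernel $U'$ and image $U''/U$. Suppose
that, for every $v$, it maps $\Lambda_v\cap F_vU$ into the image of
$\pi_v^{-l_v}\Lambda_v$, where $\pi_v$ is a uniformizer and $l_v\ge0$. Then
\begin{equation}\label{eq:slope}
   \cD(U)-\cD(U')\le\cD(U'')-\cD(U)+R\sum_vm_vl_v .
\end{equation}
\end{proposition}

\begin{proof}
Give subspaces the induced lattices and quotients the image lattices. Degrees are then
additive in exact sequences, and they increase when the lattices are enlarged. The
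isomorphism $U/U'\to U''/U$ induced by $\psi$ maps the lattice at $v$ into
$\pi_v^{-l_v}$ times the lattice of the target. This gives \eqref{eq:slope}. The same
argument, applied to the isomorphism $U/(U\cap U')\to(U+U')/U'$ with all $l_v=0$,
gives \eqref{eq:supermodular}.
\end{proof}

\end{document}
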